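# Short proofs for assortment optimization with balanced market share

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Housni, Feng and Topaloglu proved that the multinomial logit assortment problem with balanced market shares has an optimal solution described by two thresholds. We prove this in a few lines by deleting or copying one coordinate of an optimal solution. We also give short proofs of their other two principal theorems, on constrained assortments and on finite inventories. For the latter, an explicit policy sells exactly a common fraction of a fluid solution in expectation. This removes their bisection search and their separate treatment of perfect balance. All proofs are self-contained.

## 1. Model and results

There are $n$ products with revenues $r_i>0$ and weights $v_i>0$. A customer offered $S\subseteq[n]$ buys $i\in S$ with probability $v_i/(1+v(S))$, where $v(S)=\sum_{j\in S}v_j$. For $x\in\mathbb R^n$ write $x_0=1-\sum_{i=1}^n x_i$, and let
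$$P=\{x:\ 0\le x_i\le v_ix_0\ \text{ for all } i\in[n]\}.$$
This polytope is compact, $x_0>0$ on it, and $0\le y\le x\in P$ implies $y\in P$. The following fact is due to Topaloglu [2]. We include its proof for completeness.

**Fact.** *$P$ is the set of purchase-probability vectors of random assortments.*

*Proof.* The vector of each assortment lies in the convex set $P$. Conversely, given $x\in P$, offer $S_u=\{i:x_i\ge uv_i\}$, where $u\in(0,x_0]$ has density $1+v(S_u)$. The total mass is $x_0+\sum_i x_i=1$, and $i$ is bought with probability $\int_0^{x_i/v_i}v_i\,du=x_i$. ∎

This distribution uses at most $n+1$ sets and is computed by sorting the ratios $x_i/v_i$.

Fix $\alpha\in(0,1]$. A vector $x\ge0$ is *balanced* if each positive entry is at least $\alpha$ times the largest entry. Equivalently, $x_i(x_i-\alpha x_j)\ge0$ for all $i,j\in[n]$, which is a closed condition. Complexity statements assume rational data written in binary.

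### The static problem

Maximize $r\cdot x$ over balanced $x\in P$. The optimal value $R^*$ is attained by compactness. It is positive because offering a single product is feasible. The main structural theorem of [1] is the following.

**Theorem 1** ([1, Theorem 3.1]). *For some $\underline v\in\{v_1,\dots,v_n\}$, there is an optimal solution with support exactly*
$$\{i:\ r_i\ge R^*,\ v_i\ge\underline v\}.$$
*The static problem is solvable in polynomial time.*

### The constrained problem

Now the support of $x$ must also belong to a family $\mathcal X\subseteq2^{[n]}$. A *$\beta$-oracle* receives a set $A$ together with revenues and weights. In polynomial time, it returns a $\beta$-approximately optimal assortment among the sets $S\subseteq A$ in $\mathcal X$, or reports that there is no such set. The oracle ignores balance.

**Theorem 2** ([1, Theorem 3.5]). *A $\beta$-oracle yields a polynomial-time $\beta$-approximation for the constrained problem.*

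### The dynamic problem

There are $T$ customers, one per period, and $c_i\ge1$ units of product $i$. A policy chooses a random assortment in each period based on the sales history. Sales must never exceed inventory, and the vector of expected total sales must be balanced. Let OPT be the optimal expected revenue, and let $c_{\min}=\min_i c_i$.

**Theorem 3.** *For every $\alpha\in(0,1]$ and $\varepsilon>0$, there is a feasible policy with expected revenue at least*
$$\Big(1-\frac1{2\sqrt{c_{\min}}}-\varepsilon\Big)\mathrm{OPT}.$$
*The policy, and its assortment distribution in any period, are computable in time polynomial in the input length and $1/\varepsilon$.*

This implies the guarantee of [1, Theorem 5.1]. That theorem treats $\alpha<1$ and has ratio $\max\{1/2,\,1-1/\sqrt{c_{\min}}\}-\varepsilon$. Its running time also depends on $\log(1/(1-\alpha))$.

### Previous proofs and what is new

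The only earlier proofs I know are those in [1]. Deng, Li and Liu [3] later studied a variant that limits the size of each displayed assortment. They quote Theorem 1 and show that its conclusion fails for their variant.

* **Theorem 1.** The proof in [1] establishes equivalence with an auxiliary problem, constructs an explicit solution of that problem, and proves that it dominates an optimal one. Our proof of the threshold structure needs none of these steps and never computes with $\alpha$. Deleting a low-revenue product already appears in [1]. The new step is to copy a coordinate.
* **Theorem 2.** We keep the algorithm of [1]. One piecewise linear function of one variable replaces its three lemmas and its count of tight constraints in a linear program.
* **Theorem 3.** We use a different algorithm. The proof in [1] guesses two parameters, calls an external approximation scheme for multiple-choice knapsack, imports a binomial inequality, and restores balance by bisection. It needs a separate algorithm for $\alpha=1$. We replace all of this by two elementary lemmas.

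The tools behind those two lemmas have a history. Lemma 4 uses the classical trimming technique of Ibarra and Kim [4]; see also Woeginger [5]. Serving the same fraction of all fluid demand is the idea of Alaei's magician [6] and of online contention resolution; see [7] for a recent simple scheme. The magician tracks the inventory distribution period by period, whereas Lemma 5 gives an explicit formula computable in time polynomial in $\log T$. The constant $1-1/(2\sqrt c)$ is the familiar mean–variance bound used by Gallego and van Ryzin [8], and I claim no novelty for it.

## 2. Proof of Theorem 1: delete or copy

Choose an optimal $x$ whose support $S$ is as large as possible. Let $k\in S$ have the smallest weight.

Suppose we replace one entry $x_j$ by a value $a\in\{0,x_k\}$ with $a\le v_jx_0$. Then we divide all entries, including $x_0$, by their new sum $1+a-x_j>0$. The resulting vector $x'$ lies in $P$. It is balanced, because the replacement introduced no new positive value. Its revenue satisfies
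$$r\cdot x'-R^*=\frac{(r_j-R^*)(a-x_j)}{1+a-x_j}.$$

* **Delete.** If $j\in S$ and $r_j<R^*$, take $a=0$. Revenue increases, a contradiction.
* **Copy.** If $j\notin S$, $r_j\ge R^*$ and $v_j\ge v_k$, take $a=x_k\le v_kx_0\le v_jx_0$. Revenue does not decrease and the support grows, a contradiction.

Hence $S=\{j:r_j\ge R^*,\ v_j\ge v_k\}$.

There are at most $n^2$ sets of the form $\{j:r_j\ge r_\ell,\ v_j\ge v_k\}$, and $S$ is one of them. For each such set $S'$, maximize $r\cdot x$ over $x\in P$ subject to $x_i=0$ outside $S'$ and $x_i\ge\alpha x_j$ for $i,j\in S'$. These are linear programs whose solutions are balanced, so the best of them solves the problem. ∎

## 3. Proof of Theorem 2

For $w\ge0$ put $x(w)=w/(1+\sum_iw_i)$. Every $x\in P$ has this form, with $w=x/x_0$. The vector $x(w)$ is a balanced point of $P$ exactly when $w$ is balanced and $w\le v$. Clearing the denominator gives
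$$r\cdot x(w)\ge R\iff\sum_i(r_i-R)w_i\ge R.\tag{1}$$

**Algorithm.** Define
$$u_i(t,\rho)=\begin{cases}\min\{v_i,t/\alpha\}&\text{if } r_i\ge\rho,\\ t&\text{if } r_i<\rho.\end{cases}$$
Let $B=\{v_i,\alpha v_i:i\in[n]\}$. For each $t\in B$ and $\rho\in\{r_1,\dots,r_n\}$, call the oracle on $A_t=\{i:v_i\ge t\}$ with weights $u_i(t,\rho)$. Output the purchase probabilities, under the modified weights, of the best answer.

On $A_t$ we have $t\le u_i(t,\rho)\le\min\{v_i,t/\alpha\}$. So every answer gives a balanced point of $P$ with support in $\mathcal X$.

**Guarantee.** Let $x(w)$ be feasible, with support $S$ and revenue $R$. It suffices to find a call in which $S$ is available and earns at least $R$. This is trivial for $S=\varnothing$.

Otherwise $0<R<\max_i r_i$. Let $\rho$ be the least $r_i$ that is at least $R$, and set
$$h(t)=\sum_{i\in S}(r_i-R)\,u_i(t,\rho),\qquad 0\le t\le\min_{i\in S}v_i.$$
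At $t_0=\min_{i\in S}w_i$ we have $t_0\le w_i\le\min\{v_i,t_0/\alpha\}$ for all $i\in S$. Comparing term by term and using (1),
$$h(t_0)\ge\sum_i(r_i-R)w_i\ge R>0=h(0).$$
The function $h$ is continuous and piecewise linear, so it attains its maximum at a breakpoint $\alpha v_i$ or at the right endpoint. This gives $t\in B$ with $S\subseteq A_t$ and $h(t)\ge R$. By (1), $S$ earns at least $R$ in the call $(t,\rho)$. ∎

**Remark.** Equation (1) also recovers the closed form of [1, Corollary 3.3], so the linear programs in Section 2 can be avoided. The optimum chosen there satisfies $w_i\le w_k/\alpha\le v_k/\alpha$. Raise each $w_i$ with $i\in S$ to $\min\{v_i,v_k/\alpha\}$. These values lie in $[v_k,v_k/\alpha]$, so the result is feasible. It is optimal by (1), since $r_i\ge R^*$ on $S$.

## 4. Proof of Theorem 3

Replacing $\varepsilon$ by $1/\lceil1/\varepsilon\rceil$, assume that $1/\varepsilon$ is an integer. For $x\ge0$ define
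$$\|x\|=\max\Big\{\sum_i x_i+\max_i\frac{x_i}{v_i},\ \ \max_i\frac{Tx_i}{c_i}\Big\}.$$
Then $\|x\|\le1$ says exactly that $x\in P$ and $Tx_i\le c_i$ for all $i$. The fluid relaxation of [1] is therefore
$$U=\max\{r\cdot x:\ x\ge0\text{ balanced},\ \|x\|\le1\}.$$
Take any feasible policy and divide its expected sales vector by $T$. The result is an average of points of $P$, is balanced, and has $i$th entry at most $c_i/T$. Hence $\mathrm{OPT}\le TU$.

### Approximating the relaxation

**Lemma 4.** *In time polynomial in the input length and $1/\varepsilon$, one can find a balanced rational $x$ with $\|x\|\le1$ and $r\cdot x\ge(1-\varepsilon/2)U$.*

*Proof.* Scaling removes all the coupling constraints. Every nonzero $z\in(\{0\}\cup[1,1/\alpha])^n$ gives a feasible point $z/\|z\|$ with revenue $F(z)=r\cdot z/\|z\|$. Dividing an optimal point by its least positive entry gives such a vector $z^*$ with $F(z^*)\ge U$.

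Now $F=\sigma_1/\max\{\sigma_2+\sigma_3,\sigma_4\}$, where
$$\sigma(z)=\Big(\sum_i r_iz_i,\ \ \sum_i z_i,\ \ \max_i\frac{z_i}{v_i},\ \ \max_i\frac{Tz_i}{c_i}\Big).$$
Put $q=1+\varepsilon/(4n+4)$. Let $\Gamma$ consist of $0$ and the integer powers of $q$ in $[1,1/\alpha]$. The *label* of a nonzero $z$ is $(\lfloor\log_q\sigma_m(z)\rfloor)_{m=1}^4$, and the zero vector has its own label.

Start with the list $\{0\}$. For $j=1,\dots,n$, set coordinate $j$ of each listed vector to each value in $\Gamma$, and keep one resulting vector per label.

We claim that after step $j$, some listed $z$ has $\sigma(z)$ within a factor $q^{j+1}$ of $\sigma(z_1^*,\dots,z_j^*,0,\dots,0)$, entrywise and in both directions. This is clear for $j=0$. For $j\ge1$, extend the vector from step $j-1$ by $z_j^*$ rounded down to $\Gamma$. Sums and maxima preserve multiplicative error bounds, so the error is still at most $q^j$. Passing to the retained vector with the same label costs one more factor $q$. This proves the claim.

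The best nonzero vector in the final list therefore satisfies
$$F(z)\ge q^{-2(n+1)}U\ge(1-\varepsilon/2)U.$$
Output $z/\|z\|$.

If the input length is $L$, all nonzero entries of $\sigma$ lie between $2^{-O(L)}$ and $2^{O(L)}$. Thus there are $O((nL/\varepsilon)^4)$ labels. Also $|\Gamma|=O(nL/\varepsilon)$, and all numbers have polynomial bit length. ∎

### Selling an exact expected quantity

**Lemma 5.** *Let $T,c\ge1$ be integers. Let $a\in[0,1]$ and $\gamma\in(0,1]$ be rationals with $Ta\le c$ and $\gamma^2c\ge1$. There are rational numbers $p(t,k)\in[0,a]$, with $p(t,0)=0$ and each computable in polynomial time, that have the following property.*

*Start with $T$ periods and $c$ units. Whenever $t$ periods and $k$ units remain, sell one unit with conditional probability $p(t,k)$ given the past. Then the expected total sales are exactly $(1-\gamma/2)Ta$.*

*Proof.* Assume $a>0$, as otherwise $p=0$ works. We first write down the expected future sales that we want in each state, and then solve for $p$.

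Put $\mu=Ta$ and $d=c-(1-\gamma)\mu\ge\gamma c$. Consider the parabola
$$f_k(z)=z-\frac{(z-k+d)^2}{4d}=k-\frac{(z-k-d)^2}{4d}\ \le\ \min\{z,k\}.$$
For $Z_t\sim\mathrm{Binomial}(t,a)$, let
$$Q(t,k)=\mathbb E f_k(Z_t)=ta-\frac{(ta-k+d)^2+ta(1-a)}{4d}.$$
Then $Q(0,k)\le0$ and $Q(t,0)\le0$. Since $f_k(z+1)=1+f_{k-1}(z)$, conditioning on one trial gives
$$Q(t,k)=(1-a)\,Q(t-1,k)+a\,\big(1+Q(t-1,k-1)\big).\tag{2}$$
Since $\mu-c+d=\gamma\mu$, $\mu\le c$ and $\gamma^2c\ge1$,
$$Q(T,c)\ge\mu-\frac{\gamma^2\mu^2+\mu}{4\gamma c}\ge(1-\gamma/2)\mu.$$
We can therefore choose $\lambda\in(0,1]$ so that
$$W(t,k)=\lambda\max\{0,Q(0,k),\dots,Q(t,k)\}$$
satisfies $W(T,c)=(1-\gamma/2)\mu$.

Clearly $W(0,k)=W(t,0)=0$. For $t,k\ge1$ we have
$$W(t-1,k)\ \le\ W(t,k)\ \le\ (1-a)\,W(t-1,k)+a\,\big(1+W(t-1,k-1)\big).$$
The left inequality is immediate, as is the right one when $W(t,k)=0$. Otherwise $W(t,k)=\lambda Q(s,k)$ for some $1\le s\le t$. The right inequality then follows from (2) at $s$, using $\lambda\le1$ and $\lambda Q(s-1,\cdot)\le W(t-1,\cdot)$.

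By these two inequalities, the linear equation
$$W(t,k)=(1-p)\,W(t-1,k)+p\,\big(1+W(t-1,k-1)\big)\tag{3}$$
has a solution $p\in[0,a]$. Let $p(t,k)$ be the least one, and put $p(t,0)=0$. Equation (3) is the recursion for expected future sales. By induction on $t$, these equal $W(t,k)$, as required.

Finally, $Q(s,k)$ is a concave quadratic in $s$. Its maximum over $\{0,\dots,t\}$ is at the point of that set nearest its vertex. So each $p(t,k)$ takes a constant number of rational operations, comparisons and roundings. ∎

### The policy

Take $x$ from Lemma 4. Let $\gamma$ be the least positive integer multiple of $\varepsilon$ with $\gamma^2c_{\min}\ge1$. Then $\gamma\le1$ and $\gamma\le1/\sqrt{c_{\min}}+\varepsilon$. For each product $i$, apply Lemma 5 with $a=x_i$, $c=c_i$ and this common $\gamma$, obtaining $p_i$.

Suppose $t$ periods remain and the inventories are $k_1,\dots,k_n$. The vector $(p_i(t,k_i))_{i\in[n]}$ lies between $0$ and $x$, so it belongs to $P$. Offer the random assortment that realizes it, as given by the Fact.

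Inventory is never exceeded, because $p_i(t,0)=0$. Each product follows the process of Lemma 5, so the expected sales vector is exactly
$$(1-\gamma/2)\,Tx.$$
This is a multiple of $x$, so it is balanced, even when $\alpha=1$. The expected revenue is at least
$$(1-\gamma/2)(1-\varepsilon/2)\,TU\ \ge\ \Big(1-\frac1{2\sqrt{c_{\min}}}-\varepsilon\Big)\mathrm{OPT}.$$
The running-time claim follows from the two lemmas and the Fact. ∎

**Scope.** Theorems 3.1 and 3.5 of [1], and the approximation and polynomial-time guarantees of its Theorem 5.1, are recovered in full. There are two trade-offs in the dynamic case. Our policy depends on the remaining time, while theirs depends only on which products are in stock. The polynomial in Lemma 4 also has higher degree than the one in [1, Proposition 4.3].

## References

1. O. El Housni, Q. Feng and H. Topaloglu. Optimal selection with balanced market share: Static and dynamic assortment optimization. arXiv:2507.05606, 2025.
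2. H. Topaloglu. Joint stocking and product offer decisions under the multinomial logit model. *Production and Operations Management* 22(5):1182–1199, 2013.
3. X. Deng, H. Li and C. Liu. Cardinality-constrained randomized assortments with balanced market share. arXiv:2609.35802, 2026.
4. O. H. Ibarra and C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *Journal of the ACM* 22(4):463–468, 1975.
5. G. J. Woeginger. When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)? *INFORMS Journal on Computing* 12(1):57–74, 2000.
6. S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *SIAM Journal on Computing* 43(2):930–972, 2014. arXiv:1106.0961.
7. M. R. Aminian, R. Niazadeh and P. Nuti. Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. arXiv:2603.21532, 2026.
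8. G. Gallego and G. van Ryzin. Optimal dynamic pricing of inventories with stochastic demand over finite horizons. *Management Science* 40(8):999–1020, 1994.
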